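# Divergence and Minimum of χT in Alternating Spin Chains: A Random Loop Study

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Heisenberg chain of alternating spins $s_1>s_2$ with antiferromagnetic exchange is studied without approximation, through its random loop representation. For every pair of spins, and for every dimerization short of complete decoupling, the zero-field susceptibility of the infinite chain is proved to obey $cT^{-\alpha}\le\chi T\le CT^{-1}$ at low temperature, with an explicit $\alpha>0$. Hence $\chi T$ diverges as $T\to0$ and has a minimum at a finite temperature. The minimum survives in weak fields. A field much smaller than $T$ is also shown to produce at least the Lieb–Mattis moment as $T\to0$. The bounds remain valid for disordered exchange constants. The divergence and the minimum were previously known from numerical work and approximate spin-wave theories. The exponent $\alpha$ obtained here is well below the predicted value of one.

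## 1. Introduction

Chains built from two different magnetic ions are among the best studied molecular magnets [1]. When neighbouring ions couple antiferromagnetically, their moments cannot cancel. Such a ferrimagnetic chain is recognized in the laboratory by the product of its susceptibility $\chi$ and the temperature $T$. On cooling, $\chi T$ first drops below the Curie value, then passes through a minimum and rises steeply.

This behaviour was found in calculations on small rings [2], and in a solvable model in which one of the two spins is classical [3]. Pati, Ramasesha and Sen [4] treated the spin-1/spin-½ chain by spin-wave theory and DMRG. They obtained a ferrimagnetic ground state and two branches of excitations. On rings of up to 20 sites they found a minimum of $\chi T$ near $T=0.5J$ that persists in weak fields. Yamamoto and co-workers [5] reached lower temperatures by quantum Monte Carlo and transfer-matrix DMRG. They also adapted Takahashi's modified spin-wave theory [6], which predicts $\chi T\propto1/T$.

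The rigorous results on this chain concern its ground state. The Lieb–Mattis theorem [7] fixes the total spin, and Tian [8] proved ferrimagnetic long-range order. Both take $T\to0$ at fixed length, whereas $\chi$ requires the opposite order of limits. More is known for ferromagnets, including the low-temperature free energy [9] and spontaneous magnetization in three or more dimensions [10]. In a ferromagnet, however, the ground state minimizes every bond separately, so the system can be cut into boxes at no cost in ground state energy. In the alternating chain each cut costs an energy of order $J$. Reflection positivity through bonds is also unavailable, since the reflection exchanges $s_1$ and $s_2$. To my knowledge, neither the divergence of $\chi T$ nor its minimum has been proved for the uniform chain with any pair of quantum spins.

Both are proved here for all pairs. Consider a ring of $N\ge2$ cells,

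$$H=\sum_{x=1}^N\left[J_x\,\mathbf S_{1,x}\cdot\mathbf S_{2,x}+J'_x\,\mathbf S_{2,x}\cdot\mathbf S_{1,x+1}\right],\qquad 0<\lambda\le J_x,J'_x\le1, \tag{1}$$

with $s_1>s_2\ge\frac12$. The dimerized chain of Ref. [4] has $J_x=1$ and $J'_x=\lambda=(1-\delta)/(1+\delta)$ in these units. Put $k_B=g\mu_B=1$, $\beta=1/T$, $\sigma=s_1-s_2$ and $M=S^z_{\rm tot}$. A field adds $-hM$ to $H$. The zero-field susceptibility per cell is $\chi_N=\beta\langle M^2\rangle/N$. The main result is that, for all $N$, all $T\le1$ and all $h>0$,

$$c\,\min(N,\beta)^{\alpha}\le\chi_NT\le C\beta, \tag{2}$$

$$\frac{\langle M\rangle_h}{N}\ge\sigma-C\,\frac Th\,\min(N,\beta)^{-\alpha}. \tag{3}$$

Throughout, $\alpha$, $c$ and $C$ are positive constants depending only on $s_1$, $s_2$ and $\lambda$. The values of $c$ and $C$ may change from line to line.

The proof uses the loop representation of Tóth, Aizenman and Nachtergaele [11]. The sublattice imbalance forces some paths to cross the whole imaginary time interval, a fact also used in Ref. [12]. These paths correspond to the unpaired spins of the valence bond picture [13]. The new step is to show that they form a ferromagnet in a random environment, and that this ferromagnet is sufficiently well connected. No information about the spectrum is needed.

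Section 2 bounds the number of loops that wind around the time direction. Section 3 derives Eqs. (2) and (3) and the minimum of $\chi T$. Section 4 summarizes the results and their limits.

## 2. Properties of the Winding Loops

### 2.1 Loop representation

Let $p=2s_1$ and $q=2s_2$, so that $p>q\ge1$. Call the spin-$s_1$ sites A and the others B. Write each A spin as the symmetric part of $p$ spins-½, and each B spin as the symmetric part of $q$ spins-½. These constituents will be called *strands*.

Rotate the B strands by $\pi$ about the $y$ axis. The exchange operator of an A strand and a B strand then becomes $\frac14-\frac12\sum_{\mu,\mu'}|\mu\mu\rangle\langle\mu'\mu'|$. The standard expansion of $e^{-\beta H}$ [11] gives an average $\mathbb E_0$ over the following independent objects.

1. Each pair of strands on a bond of strength $J$ carries a Poisson process of *links* on $[0,\beta]$, of rate $J/2$.
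2. At each positive integer time below $\beta$, and at time $\beta$, the strands of every site undergo a uniformly random permutation.
3. Immediately after each such permutation at an A site, a fair *coin* decides whether its first two strands are exchanged.

The average over item 2 is the projector onto the physical space, which commutes with $H$. Item 3 acts as the identity on that space and is inserted for later use.

Trace paths upward in time on A strands and downward on B strands, changing strand at every link. With periodic time, these paths form oriented loops. The winding number $w$ of a loop is the number of A strands minus the number of B strands that it occupies at time 0. The rotated spin is constant along each loop, so for real $u$,

$${\rm Tr}\,e^{-\beta H+uM}={\rm const}\times\mathbb E_0\prod_{\rm loops}2\cosh(uw/2). \tag{4}$$

Let $\mathbb E$ denote the normalized average with the extra weight $2^{\#\rm loops}$. Then

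$$\langle M^2\rangle=\tfrac14\,\mathbb E\sum_{\rm loops}w^2,\qquad\sum_{\rm loops}w=2\sigma N. \tag{5}$$

Adding a link changes the number of loops by at most one. Changing one permutation at an A site changes it by at most $p$. By the first fact, the weight at most doubles the density of links. The mean number of links on a bond during a time $t$ is therefore at most $pqt$.

Let $\nu$ be the number of loops with $w>0$. The rest of this section proves

$$\mathbb E\,\nu\le CN\min(N,\beta)^{-\alpha}. \tag{6}$$

### 2.2 Lines and valence bonds

Cut the configuration at time 0 and look only at the slab $[0,t]$. For integer $t$, the slab includes the permutations and coins at time $t$.

Follow the path through an A strand at time $t$ backwards, inside the slab. It leads either to time 0 or to a B strand at time $t$. In the first case the A strand is called *live*. In the second case it is *paired* with that B strand. A B strand has at most one partner.

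The path starting from an A strand at time 0 is called a *line*. Its position at time $t$ is the live strand on which it first reaches that time. If it returns to time 0 before doing so, it is *dead* at time $t$.

As $t$ increases, the lines move by a simple rule. Just after a link between an A strand $a$ and a B strand $b$, these two strands are paired. If $a$ carried a line, that line jumps to the former partner of $b$, or dies if $b$ had none. No other line moves. Permutations and coins carry the lines and pairings along with the strands.

The winding number of a loop equals the number of its upward crossings of $[0,\beta]$ minus the number of its downward crossings. Hence **every loop with $w>0$ contains a line that never dies**.

### 2.3 Blocks, windows and free coins

Fix $0<\epsilon\le\frac12$ and define

$$\begin{gathered}d=\left\lceil\frac{\ln(1/\epsilon)}{\ln(p/q)}\right\rceil,\qquad\kappa=4^{-p}p^{-2}e^{-6pqd}(\lambda/12)^{2d},\qquad\tau=\left\lceil\frac1{\epsilon\kappa}\right\rceil,\\ L=\lceil\tau/\epsilon\rceil,\qquad\ell=2pL,\qquad m=12\tau\ell^6,\qquad k=\lceil1/\epsilon\rceil.\end{gathered} \tag{7}$$

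Assume for now that $N\ge L$ and $\beta\ge km\tau$. Divide the ring into *blocks* of between $L$ and $2L$ consecutive cells. Divide the time interval $(0,km\tau]$ into $k$ *epochs*, each made of $m$ *windows* of length $\tau$.

For a given epoch, let $D$ be the number of deaths in it, and $X$ the number of jumps of lines from one block to another. The sum of $D$ over all epochs is at most $pN$.

The piece of path that makes a jump between blocks passes through a link on a bond joining two blocks. Different jumps use disjoint pieces, and each link is traversed twice in all. The sum of $\mathbb EX$ over the epochs is therefore at most $2pq\,km\tau N/L$. It follows that some epoch satisfies

$$\mathbb ED+\mathbb EX/m\le3pq\,\epsilon N. \tag{8}$$

Fix such an epoch. The choice is not random, and only this epoch is used below.

Within a window, a line is *active* from the start of the window until it dies or first jumps to another block. A line that is already dead is inactive. A coin of the epoch is *free* if both of its strands carry active lines.

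Reversing a free coin interchanges the later histories of two active lines. It does not alter, at any time, the set of live strands, the pairing, or the set of strands carrying active lines. In particular, it does not alter which coins are free.

Let $\mathcal F$ denote all the data of the configuration except the values of the free coins. By the last observation, these values are independent and fair under $\mathbb E_0$, given $\mathcal F$.

Let $n$ be the number of live strands at the start of the epoch. The histories of the corresponding $n$ lines, with all free coins set to "no exchange", are called *tracks*. They are determined by $\mathcal F$. The actual lines follow the tracks, and swap tracks at each free coin that shows "exchange".

For the $i$th window, let $G_i$ be the graph on the $n$ tracks with an edge for each free coin of that window. Let $K_i$ be its number of connected components, isolated tracks included. All tracks in a component with an edge start the window in the same block. A component therefore has at most $\ell$ vertices and at most $\ell\tau$ edges.

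### 2.4 A trace bound on the number of loops

Let $\pi(a)$ be the track on which the line starting on track $a$ finishes the epoch or dies. Thus $\pi$ is a time-ordered product of transpositions, one for each free coin showing "exchange".

From the end of a track, follow its loop until the next starting point of a track. This part of the loop meets no free coin, so it defines a permutation $\rho$ determined by $\mathcal F$. The loops through the starting points correspond to the cycles of $\rho\pi$. Let $z$ be the number of these cycles.

All other loops are determined by $\mathcal F$, so the conditional weight of the free coins is $2^z$. Moreover $\nu\le z$, by the last statement of Section 2.2. Jensen's inequality gives

$$2^{\mathbb E[z|\mathcal F]}\le\mathbb E[2^z|\mathcal F]=\frac{\mathbb E_0[4^z|\mathcal F]}{\mathbb E_0[2^z|\mathcal F]}\le\mathbb E_0[4^z|\mathcal F]. \tag{9}$$

Now $4^z$ is the trace of $\rho\pi$ acting on $(\mathbb C^4)^{\otimes n}$ by permuting the factors. Averaging a free coin between tracks $a$ and $b$ gives the orthogonal projector $(1+P_{ab})/2$, where $P_{ab}$ is the transposition. Let $Q_i$ be the time-ordered product of these projectors in the $i$th window. Hölder's inequality for Schatten norms yields

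$$\mathbb E_0[4^z|\mathcal F]={\rm Tr}\,(\rho\,Q_m\cdots Q_1)\le\prod_{i=1}^m\|Q_i\|_m, \tag{10}$$

where $\|Q\|_m^m$ is the sum of the $m$th powers of the singular values of $Q$.

The operator $Q_i$ is a tensor product over the components of $G_i$. Consider one factor, $Q=\Pi_r\cdots\Pi_1$, with $r\le\ell\tau$ projectors. Both $Q$ and $Q^\dagger$ fix the totally symmetric vectors, which form a space of dimension at most $(\ell+1)^3$.

Let $\psi$ be a unit vector orthogonal to that space. Put $\psi_j=\Pi_j\cdots\Pi_1\psi$ and

$$\eta=1-\|Q\psi\|^2=\sum_{j=1}^r\|\psi_j-\psi_{j-1}\|^2 .$$

By Cauchy–Schwarz, $\|\psi-\psi_j\|\le\sqrt{r\eta}$. The $j$th transposition fixes $\psi_j$, so it moves $\psi$ by at most $2\sqrt{r\eta}$.

Every permutation of a connected graph with at most $\ell$ vertices is a product of at most $\ell^2$ edge transpositions. (Move the correct label to a leaf of a spanning tree, delete the leaf, and repeat.) The average of $\psi$ over all permutations is zero. Hence $1\le2\ell^2\sqrt{r\eta}$, which gives $\eta\ge1/(4\ell^5\tau)$.

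With $m=12\tau\ell^6$, it follows that

$$\|Q\|_m^m\le(\ell+1)^3+4^\ell e^{-3\ell/2}\le(\ell+2)^3 .$$

Inserting this in Eqs. (9) and (10), and averaging over $\mathcal F$, gives

$$\mathbb E\,\nu\le3\log_2(\ell+2)\;\frac1m\sum_{i=1}^m\mathbb EK_i. \tag{11}$$

### 2.5 Connectivity of the tracks

It remains to show that the graphs $G_i$ have few components. The difficulty is that a long stretch of the chain may contain no line. It is overcome by moving lines along valence bonds, of any length, instead of along the chain. The counting is that of short augmenting paths in matching theory.

Fix the $i$th window, and let $R_i$ be the number of lines that cease to be active during it. At an integer time $t$ of the window, consider the graph formed by the window's free coins up to time $t$. A component that still contains an active track is called a *class*. The number $K(t)$ of classes is nonincreasing in $t$. The classes, and all the choices made below, depend only on the configuration up to time $t$.

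**Most cells are a few valence bonds from an active line.** Call a cell a *root* if its A site carries an active line at time $t$. Draw an arrow from cell $x$ to cell $y$ if an A strand of $x$ is paired with a B strand of $y$. The *depth* of a cell is the least number of arrows leading from it to a root, and may be infinite. Let $U_j$ be the set of cells of depth at least $j$.

Each A strand of a cell in $U_{j+1}$ either carries an inactive line or is paired with a B strand of a cell in $U_j$. There are at most $R_i$ strands of the first kind. Therefore

$$p\,|U_{j+1}|\le q\,|U_j|+R_i .$$

Since $p-q\ge1$, iteration gives

$$|U_d|\le(q/p)^dN+R_i\le\epsilon N+R_i. \tag{12}$$

This holds in every configuration.

**Many classes give many interfaces.** Designate one active line at each root. Representatives of the $K(t)$ classes occupy at least $K(t)/p$ sites, so the designated lines can be chosen to include at least $K(t)/p$ different classes.

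For each cell of depth between 1 and $d-1$, choose an arrow that lowers the depth by one. Every cell outside $U_d$ then has a definite chain of arrows to a root. Colour the cell by the class of the line designated at that root. The chains of two cells of different colours are disjoint.

For each colour that occurs and does not cover the whole ring, choose one cell $x$ of that colour such that $x+1$ is not of that colour. If $x+1$ is coloured, call $(x,x+1)$ an *interface*. By Eq. (12), the number of interfaces is at least

$$K(t)/p-1-\epsilon N-R_i. \tag{13}$$

**Each interface is bridged with probability at least $\kappa$.** Let $x_0,\dots,x_j=x$ be the chain of $x$, listed from its root. Let $a_0$ be the strand of the designated line in $x_0$. For $0\le g<j$, the arrow from $x_{g+1}$ to $x_g$ is a pairing between an A strand $a_{g+1}$ of $x_{g+1}$ and a B strand $b_g$ of $x_g$. Define $a'_g$, $b'_g$ and $j'$ in the same way for the chain of $x+1$. Finally, pick an A strand $a^*\ne a_j$ and a B strand $b^*$, both in cell $x$.

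Consider the following event. During $(t,t+1)$, the bonds touching the cells of the two chains carry exactly these links:

- in the first third, one link on each pair $(a_g,b_g)$ with $g<j$, and one on each pair $(a'_g,b'_g)$ with $g<j'$;
- in the second third, one link on $(a^*,b^*)$;
- in the last third, one link on $(a'_{j'},b^*)$.

In addition, the permutation at the A site of $x$ at time $t+1$ takes $a_j$ and $a^*$ to the first two strands.

On this event the first line runs up $a_0$, down $b_0$, through the old pairing to $a_1$, and so on until it reaches $a_j$. The order of the links in the first third is irrelevant. The second line reaches $a'_{j'}$ in the same way, then runs down $b^*$ and up $a^*$. Both lines therefore arrive at the coin of cell $x$ at time $t+1$. Call the interface *bridged* when this event occurs.

To bound its probability, condition on everything except the links on those bonds during $(t,t+1)$ and that one permutation. The two chains contain at most $2d$ cells, and each cell touches three bonds. The total Poisson intensity of the unconditioned links is thus $\Lambda\le3pqd$.

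The event prescribes at most $2d$ links, so its probability under $\mathbb E_0$ is at least $e^{-\Lambda}(\lambda/6)^{2d}p^{-2}$. Relative to having no links and the identity permutation, a configuration with $r$ links has weight between $2^{-r-p}$ and $2^{r+p}$. The normalization is therefore at most $2^pe^\Lambda$, and the weight on the event is at least $2^{-2d-p}$. The conditional probability is at least the number $\kappa$ of Eq. (7).

The same bound then holds given only the configuration up to time $t$. So the number $Y_t$ of bridged interfaces satisfies

$$\mathbb EY_t\ge\kappa\,\mathbb E\left[K(t)/p-1-\epsilon N-R_i\right]. \tag{14}$$

No independence between interfaces has been used.

**Bridging reduces the number of classes.** At a bridged interface there are two possibilities.

First, one of the two lines may have ceased to be active during $(t,t+1]$. Let $r_t$ be the number of lines that do so in this step. Different bridged interfaces deliver their lines to different sites, so at most $r_t$ interfaces are of this kind.

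Otherwise the coin is free and joins two different classes. The left cells of the interfaces have distinct colours. Thus $y$ interfaces of this kind involve at least $y$ classes in mergers, and lower the number of classes by at least $y/2$. Hence

$$Y_t\le2\,[K(t)-K(t+1)]+r_t. \tag{15}$$

Sum Eqs. (14) and (15) over the $\tau$ steps of the window. We have $K(t)\le pN$ and $\sum_tr_t=R_i\le pN$. If $K_{\rm end}$ is the final value of $K(t)$, then

$$\kappa\tau\,\mathbb E\left[K_{\rm end}/p-1-\epsilon N-R_i\right]\le3pN .$$

Since $\kappa\tau\ge1/\epsilon$ and $\epsilon N\ge1$, this gives $\mathbb EK_{\rm end}\le C(\epsilon N+\mathbb ER_i)$.

A component of $G_i$ not counted in $K_{\rm end}$ contains a track that either ceased to be active in this window or died earlier in the epoch. So $K_i\le K_{\rm end}+R_i+D$. Also $\sum_iR_i\le D+X$. Equation (8) now yields

$$\frac1m\sum_{i=1}^m\mathbb EK_i\le C\epsilon N. \tag{16}$$

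### 2.6 Choice of the scale

Define

$$\gamma=\frac{6pq+2\ln(12/\lambda)}{\ln(p/q)},\qquad\alpha=\frac1{16+8\gamma}. \tag{17}$$

From Eq. (7), $\kappa\ge c\epsilon^\gamma$, $\tau\le C\epsilon^{-1-\gamma}$ and $L\le C\epsilon^{-2-\gamma}$. Consequently

$$L\le km\tau\le C_1\epsilon^{-15-8\gamma}$$

for a constant $C_1$. Equations (11) and (16) combine to give $\mathbb E\nu\le CN\epsilon\ln(1/\epsilon)$.

Put $\Theta=\min(N,\beta)$ and take $\epsilon=(C_1/\Theta)^{1/(15+8\gamma)}$. If $\epsilon\le\frac12$, the assumptions $N\ge L$ and $\beta\ge km\tau$ hold, and $\epsilon\ln(1/\epsilon)\le C\Theta^{-\alpha}$. Otherwise $\Theta$ is bounded by a constant, and the trivial bound $\nu\le pN$ suffices. This proves Eq. (6).

## 3. Low-Temperature Properties

**Lower bound on the susceptibility.** By Eq. (5), the winding numbers of the $\nu$ positively winding loops add up to at least $2\sigma N$. Cauchy–Schwarz gives $\sum w^2\ge(2\sigma N)^2/\nu$. Jensen's inequality and Eq. (6) then give

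$$\chi_NT\ge\frac{\sigma^2N}{\mathbb E\nu}\ge c\,\min(N,\beta)^\alpha. \tag{18}$$

This is the left half of Eq. (2). Since $w^2\ge w$ for integers, Eq. (5) also gives $\chi_NT\ge\sigma/2$ at every temperature.

**Magnetization.** Let $Z(u)$ be the trace in Eq. (4), with $u=\beta h>0$. Jensen's inequality, together with $\cosh y\ge\max(1,e^y/2)$, gives

$$\ln\frac{Z(u)}{Z(0)}\ge\mathbb E\sum_{\rm loops}\ln\cosh(uw/2)\ge u\sigma N-\ln2\;\mathbb E\nu .$$

Since $\ln Z$ is convex in $u$, the left side is at most $u\langle M\rangle_h$. This proves Eq. (3).

In the infinite chain, the magnetization per cell is therefore at least $\sigma-o(1)$ whenever $h/T^{1+\alpha}\to\infty$. This includes fields much smaller than $T$, in which a paramagnet is essentially unpolarized.

**Upper bound on the susceptibility.** This follows from the complex rotation method of McBryan and Spencer and of Koma and Tasaki [14]. Let $y$ and $y'$ be sites at distance $r\ge1$. For $0<a\le1$, put

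$$\phi_v=a\min({\rm dist}(y,v),r),\qquad V=\exp\sum_v\phi_vS^z_v .$$

Conjugation by $V$ multiplies $S^+_yS^-_{y'}$ by $e^{-ar}$. It turns $H$ into $H+H_1+iH_2$, with $H_1$ and $H_2$ Hermitian. Since $\phi$ varies on at most $2r$ bonds,

$$\|H_1\|\le4s_1s_2\,r\,(\cosh a-1)\le4s_1s_2\,ra^2 .$$

For Hermitian $F$ and $F'$ one has $\|e^{F+iF'}\|_1\le{\rm Tr}\,e^F$ [15]. Hence $|\langle S^+_yS^-_{y'}\rangle|\le Ce^{-ar+\beta\|H_1\|}$. Choose $a=\min(1,T/(8s_1s_2))$. By isotropy,

$$|\langle S^z_yS^z_{y'}\rangle|\le Ce^{-ar/2}, \tag{19}$$

uniformly in $N$. Summing over $y'$ gives the right half of Eq. (2).

**The minimum of $\chi T$.** Now take the uniform or dimerized chain, with $J_x=1$ and $J'_x=\lambda$. Araki's theorems [16] apply to any translation-invariant chain with finite-range interactions. They give a unique equilibrium state at each $T>0$ and a free energy $f$ that is real analytic in $T$ and $h$. The susceptibility $\chi=-\partial_h^2f$ is $\beta$ times the sum of truncated $S^z$ correlations per cell.

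By uniqueness, the correlations on rings converge to those of this state. By Eq. (19), their sums converge as well, so $\chi_N\to\chi$ at $h=0$. Equation (2) therefore becomes

$$cT^{-\alpha}\le\chi T\le CT^{-1}\qquad(T\le1). \tag{20}$$

At the other end of the temperature range, the convergent high-temperature expansion gives

$$\chi T=\frac{s_1(s_1+1)+s_2(s_2+1)}3-\frac{2(1+\lambda)\,s_1(s_1+1)\,s_2(s_2+1)}{9T}+O(T^{-2}). \tag{21}$$

Thus $\chi T$ is continuous, diverges as $T\to0$, and approaches the Curie value from below as $T\to\infty$. **It attains its global minimum at some temperature $0<T_*<\infty$.** The minimum value is at least $\sigma/2$ and strictly below the Curie value.

Choose $T_1<T_*<T_2$ such that $\chi T$ is strictly larger at $T_1$ and $T_2$ than at $T_*$. By continuity in $h$, these inequalities persist for all sufficiently small $|h|$. So $\chi T$ keeps a local minimum in $(T_1,T_2)$ in weak fields, as was seen on finite rings in Ref. [4].

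The condition $\lambda>0$, that is $\delta<1$, cannot be dropped. For decoupled dimers, $\chi T$ tends to the finite value $\sigma(\sigma+1)/3$ as $T\to0$.

## 4. Summary

For every alternating Heisenberg chain with $s_1>s_2$ and $0\le\delta<1$, the product $\chi T$ diverges in the thermodynamic limit at least as fast as a power of $1/T$. It has a minimum at a finite temperature, and this minimum is stable against weak fields. A field much smaller than $T$ already produces at least the Lieb–Mattis moment as $T\to0$. The bounds (2) and (3) need no translation invariance. These results turn the low-field behaviour computed in Ref. [4] for 20 sites of the spin-1/spin-½ chain into a theorem for infinite chains with any pair of unequal spins.

The upper bound in Eq. (20) has the order predicted by modified spin-wave theory, but the lower bound does not. The constants were not optimized, and Eq. (17) gives only $\alpha\approx1/212$ for the uniform spin-1/spin-½ chain. The law $\chi T\propto1/T$ is not proved here, nor are the uniqueness and location of the minimum.
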